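\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}[equation]{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Grp}{\mathscr{G}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Rcal}{\mathcal{R}}
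\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[Exponentially many free boundary minimal surfaces]{Exponentially many free boundary minimal surfaces of the same topology in the Euclidean three-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of noncongruent embedded free boundary minimal surfaces (FBMS) of a given topological type in the unit three-ball grows at least exponentially in the genus. For each fixed number of boundary components this holds along arithmetic progressions of genera. It holds for every large genus if either four or ten boundary components are allowed. The surfaces have bounded area and are obtained by PDE gluing methods. They resemble parallel copies of the equatorial disc, joined by catenoidal bridges which line up along finitely many rays. Bridges of two different sizes are interleaved along some of the rays, and the interleaving records an arbitrary binary word whose length is proportional to the genus.
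\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Brief discussion of the results}

Many embedded free boundary minimal surfaces (FBMS) in the unit ball $\B^3\subset\R^3$ have been found since the work of Fraser-Schoen \cite{FS}, see for example \cite{FPZ,KW,KZ,CSW1,CSW2,KKMS,PSW}, and every orientable topological type is now known to occur \cite{KKMS}. This leaves the question of how often each type occurs. Let $\nn(g,b)$ be the number, possibly infinite, of congruence classes of compact connected embedded FBMS in $\B^3$ of genus $g$ with $b$ boundary components. The space of these surfaces is compact \cite{FL}, and $\nn(0,1)=\nn(0,2)=1$ \cite{Nitsche,PZ}. In general the topology does not determine the surface, as the examples close to the boundary of Kapouleas-Zou \cite{KZ} and the pairs of Carlotto-Schulz-Wiygul \cite{CSW1} show. The best lower bounds we know of are linear and are due to Karpukhin-Kusner-McGrath-Stern \cite[Section 1.2]{KKMS}; in particular $\nn(g,b)\ge\lfloor (g-2)/4\rfloor+1$ for $b\ge2$.

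In this article we obtain exponential lower bounds. The surfaces are stackings of the equatorial disc, as in \cite{FPZ,KW,CSW2}. In those constructions the symmetries fix the pattern of the bridges. Here the symmetry group stays the same while the number of bridges tends to infinity, and the pattern is largely ours to choose.

The first step is to describe the configurations. We join $N$ copies of the disc by catenoidal bridges, where a bridge of \emph{type $j$} joins the copies $j-1$ and $j$. The bridges of odd and of even type are placed on alternate rays of a dihedral group. Bridges of the same type repel each other, and bridges of consecutive types attract each other. We then insert small bridges of type $1$, the \emph{markers}, into an arbitrary subset of $\lfloor\delta n\rfloor$ designated gaps between the $n$ larger bridges of type $2$ on a ray. A marker is attracted by both of its neighbors, so it has an unstable equilibrium between them, and it is too small to overcome their mutual repulsion. This is the source of the exponential count.

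In the second step we balance the configurations. The number of unknowns is unbounded, and we neither have an explicit approximate solution nor prove any nondegeneracy. Instead we confine the unknowns to a convex set and show that at a fixed point no constraint is active. Virial identities keep the bridges apart (Proposition \ref{P:hor}). A limiting argument shows that the distance between two consecutive sheets becomes constant along the rays which carry their bridges, and this determines the sizes of the bridges (Proposition \ref{P:ver}).

In the third step we solve the linearized equation on the disc and on the catenoid. In the fourth step we define the initial surfaces and their perturbations, and estimate the mean curvature (Proposition \ref{P:H}). The bridges are exponentially small compared with the distances between them, so crude estimates suffice. In the last step a single fixed point argument solves the balancing conditions and the PDE together, and gives the following.

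\begin{theorem}[Theorem \ref{T:count}]
\label{T:A}
\leavevmode
\begin{enumerate}
\item Given $b\ge1$ and $k\ge(b+2)^2$, there is $c>0$ such that $\nn(g,b)\ge e^{cg}$ for all large $g$ with $g+b\equiv0\pmod k$.
\item There is $c>0$ such that $\nn(g,4)+\nn(g,10)\ge e^{cg}$ for all large $g$.
\end{enumerate}
As $g\to\infty$, the surfaces counted converge as varifolds to the equatorial disc, with multiplicity $b+2$ in (i) and $4$ in (ii).
\end{theorem}

Since the reciprocals of the primes have infinite sum, (i) shows that for each $b$ an exponential bound holds on a set of genera of density as close to one as we wish. The congruence condition comes from the symmetry we impose, and we have not removed it. Our constants are not explicit, and the method says nothing about genus zero.

For closed surfaces in $\Sph^3$ the counting problem is part of a question of Yau, and a quadratic bound is proved in \cite{KM}. An exponential bound for nonorientable surfaces in $\Sph^4$, so in codimension two, was obtained recently by eigenvalue optimization \cite{KKMS2}. Several ingredients of our construction are borrowed. The use of singular solutions of the Jacobi equation, with matching conditions at the singularities, is the Linearized Doubling approach of Kapouleas \cite{Kap}. The forces between bridges are analogous to those of Traizet \cite{Traizet}, and their Coulomb nature is exploited for doublings by Chu-Stern \cite{CS}. Prescribed disorder appears for complete minimal surfaces in \cite{MT,CT}, where the choices are made from one layer to the next. We treat the free boundary condition by adapted coordinates in the spirit of \cite{KW,KZ}, and we split the PDE into inner and outer problems as in \cite{dPKW}.

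\subsection*{General notation and conventions}

We write $\R^3=\C\times\R$ with coordinates $(z,x_3)$ and $z=e^{t+i\theta}$. The closed unit disc is $\D\subset\C$ and the Riemann sphere is $\widehat\C$. We let $\sigma$ be the measure $2\,d\theta$ on $\Sph^1=\partial\D$. On $\widehat\C$ Laplacians are understood as distributions, so that the conformal factor plays no role. We fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. The sign of the mean curvature $H$ is chosen so that its linearization at a minimal surface is $\Delta+|A|^2$.

\section{The Initial Configurations}

\subsection*{The bridges}

\begin{assumption}
\label{A:N}
We fix integers $N\ge3$ and $k>N$ with
\[
\kappa:=1-\cos\tfrac\pi N-\tfrac1k>0 .
\]
The elements of $\{1,\dots,N-1\}$ are called \emph{types}. We fix a set $\Pcal$ of odd types and a set $\Hcal$ of types.
\end{assumption}

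For types $j,l$ let $\Gamma_{jl}$ be $1$ if $j=l$, $-\frac12$ if $|j-l|=1$, and $0$ otherwise. The least eigenvalue of the matrix $\Gamma$ is $1-\cos\frac\pi N$. Let $R_j$ be the union of the $k$ rays $\theta\in(j+2\Z)\pi/k$, and let $\Grp$ be the dihedral group generated by the reflections in the rays $\theta\in\Z\pi/k$. All objects below are $\Grp$-invariant. Functions on $\widehat\C$ are in addition invariant under $z\mapsto1/\bar z$.

We choose constants in the following order: an integer $K$, large in terms of $N$ and $k$; the number $\beta_-:=1/(4NK)$; a large number $\beta_+$; a small $\delta>0$; and a large integer $n$. Positive constants $c,C$ may depend on $N,k,K,\beta_+$, but not on $\delta$, $n$, or the data and parameters introduced below. We set
\[
\eta:=n^{-4},\qquad d:=e^{-\sqrt n}.
\]

\begin{definition}[The bridges]
\label{D:bridges}
Let $S\subset\{1,\dots,\lfloor\delta n\rfloor\}$ and $n'\in\{0,\dots,KN\}$ be given. Put $n_j:=n$ for even $j$, $n_j:=Kn$ for odd $j\ge3$, and $n_1:=Kn+n'-|S|$. The set $\Acal$ consists of the following bridges $a$, each with a type $j(a)$ and a position $p_a\in\D$.
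\begin{enumerate}
\item On each ray of $R_j$ there are $n_j$ \emph{regular} bridges of type $j$, at $t=t_{j,1},\dots,t_{j,n_j}$. With $t_{j,0}:=-n^{1/4}$ and $t_{j,n_j+1}:=0$ we require
\begin{equation}
\label{E:gaps}
t_{j,1}\ge t_{j,0},\qquad t_{j,i+1}-t_{j,i}\ge\eta\quad(1\le i\le n_j).
\end{equation}
\item For each $i\in S$ there is a \emph{marker} of type $1$ on each ray of $R_2$, at $t=(1-\upsilon_i)t_{2,2i-1}+\upsilon_it_{2,2i}$, where $\upsilon_i\in[n^{-10},1-n^{-10}]$.
\item For each $j\in\Pcal$ there is a \emph{central} bridge of type $j$ at $0$.
\item For each $j\in\Hcal$ there is a \emph{boundary} bridge of type $j$ at each point of $R_j\cap\Sph^1$.
\end{enumerate}
We obtain $\At$ from $\Acal$ by adding a mirror image at $1/\bar p_a$ of each bridge with $|p_a|<1$. The bridges of type $j$ in $\At$ form the set $\At_j$.
\end{definition}

We write $t_a:=\log|p_a|$, $\Gamma_{ja}:=\Gamma_{j,j(a)}$ and $\Gamma_{aa'}:=\Gamma_{j(a),j(a')}$. Two bridges \emph{interact} if $\Gamma_{aa'}\neq0$, and sums over pairs include interacting pairs only. For large $n$, interacting bridges are at distance at least $\sqrt d$ from each other. All bridges other than the boundary ones are at distance at least $\eta/2$ from $\Sph^1$.

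The number of $\Grp$-orbits of regular bridges and markers does not depend on $S$. It equals
\begin{equation}
\label{E:nu}
\mathsf n=c_0n+n',\qquad c_0:=\#\{\text{even types}\}+K\,\#\{\text{odd types}\}\le KN ,
\end{equation}
so every large integer $\mathsf n$ occurs.

\subsection*{The parameters and the linearized solutions}

Let $e(z):=\sum_p\log^+(d/|z-p|)$ for $z\in\Sph^1$, where $p$ runs over the $2k$-th roots of unity.

\begin{definition}[The parameters]
\label{D:X}
The closed convex set $\Xcal$ consists of the following data: positions $(t_{j,i})$ and $(\upsilon_i)$ as in \ref{D:bridges}; weights $\lambda_a\in[\frac12,2]$, equal for a bridge and its mirror image; and functions $\beta_j\in L^2(\Sph^1)$ with $\beta_--e\le\beta_j\le\beta_++e$. Given such data we define $m_j,q_a,\Lambda,H_j$ by
\[
\sum_l\Gamma_{jl}m_l=\frac1{2\pi}\int\beta_j\,d\sigma,\qquad
q_a:=\frac{m_j\lambda_a}{\sum_{a'\in\At_j}\lambda_{a'}}\ \ (a\in\At_j),\qquad
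\Lambda:=\frac{|\At_2|}{m_2},\qquad H_j:=\frac{\Lambda m_j}{|\At_j|}.
\]
The \emph{size} of the bridge $a$ is $\tau_a:=\tau q_a$, where $\tau:=e^{-\Lambda}$.
\end{definition}

With $m_0=m_N=0$ the sequence $m_j$ is concave, so $1/N\le m_j/m_l\le N$ for all types $j,l$. For large $n$ it follows that
\begin{equation}
\label{E:sizes}
\tfrac1{2NK}\le H_j\le2N,\qquad c\le nq_a\le C,\qquad cn\le\Lambda\le Cn .
\end{equation}
Moreover $q_a\le16q_{a'}$ for bridges of the same type, and $q_a\le32Nq_{a'}/K$ when $j(a)$ is odd and $j(a')$ is even. We fix $K$ so large that
\begin{equation}
\label{E:small}
q_a\le\min\{\tfrac1{32},\tfrac\kappa8\}\,q_{a'}\qquad\text{when $j(a)$ is odd and $j(a')$ is even.}
\end{equation}

\begin{definition}[The linearized solutions]
\label{D:LD}
Let $\varphi_j$ be the solution on $\widehat\C$ of
\[
\Delta\varphi_j+\varphi_j\sigma=2\pi\sum_{a\in\At_j}q_a\delta_{p_a}.
\]
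With $\varphi_0=\varphi_N=0$ we define $u_i:=\varphi_i-\varphi_{i+1}$ for $0\le i\le N-1$, and
\[
h_j:=\tfrac12(u_j-u_{j-1})=\sum_l\Gamma_{jl}\varphi_l .
\]
\end{definition}

On $\D$ the equation says that $\varphi_j$ is harmonic with logarithmic singularities and satisfies $\partial_t\varphi_j=\varphi_j$ on $\Sph^1$. The homogeneous solutions are the linear functions, and no nonzero linear function is $\Grp$-invariant. Hence $\varphi_j$ exists and is unique. The $i$-th sheet of our surface will be close to the graph of $\tau u_i$.

We have no a priori control of the sign of $h_j$. We therefore work with the functions
\[
\hh_j(z):=\sum_{a\in\At,\ p_a\ne\infty}\Gamma_{ja}q_a\log|z-p_a|-\frac1{2\pi}\int\log|z-z'|\,\beta_j(z')\,d\sigma(z')+C_j .
\]
By the definition of $m_j$ they satisfy on $\widehat\C$
\begin{equation}
\label{E:hhat}
\Delta\hh_j+\beta_j\sigma=2\pi\sum_{a\in\At}\Gamma_{ja}q_a\delta_{p_a}.
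\end{equation}
In particular $\hh_j=h_j$ as soon as $\beta_j=\hh_j$ on $\Sph^1$.

\begin{definition}[Heights and forces]
\label{D:vf}
Let $\ee=(\ee_a,\ee'_a)_{a\in\Acal}$ be a family of real numbers of absolute value at most $1/n$; these will be the errors produced by the PDE. With $\hh_a:=\hh_{j(a)}-q_a\log|z-p_a|$ we define
\[
v_a:=\hh_a(p_a)-q_a\log\tfrac2{q_a}+\ee_a,\qquad f_a:=\partial_t\hh_a(p_a)+|p_a|\,\ee'_a ,
\]
the latter for regular bridges and markers only. A mirror image has the same $v_a$ as its original. We fix the constant $C_j$ by requiring the average of $v_a$ over $\At_j$ to be $H_j$.
\end{definition}

A displacement $\xi=(\xi_{j,i})$ of the $t_{j,i}$, with the $\upsilon_i$ held fixed, changes each $t_a$ by some amount $\xi_a$. We define the vector $\mathbf F$ by $\mathbf F\cdot\xi=\sum q_af_a\xi_a$, where the sum is over the regular bridges and markers in $\Acal$.

\begin{definition}[The balancing map]
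\label{D:F}
The map $\Fcal_\ee:\Xcal\to\Xcal$ makes the replacements
\[
(t_{j,i})\mapsto(t_{j,i})+\mathbf F,\qquad \upsilon_i\mapsto\upsilon_i-f_{a},\qquad
\lambda_a\mapsto v_a/H_{j(a)},\qquad \beta_j\mapsto\hh_j|_{\Sph^1},
\]
where in the second replacement $a$ is a marker corresponding to $i$. Each replacement is followed by the nearest point projection onto the range allowed in \ref{D:X}.
\end{definition}

The map is continuous jointly in $\ee$ and the parameters. Its image, with $\ee$ varying, is precompact, because the logarithmic potential is a compact operator on $L^2(\Sph^1)$.

\subsection*{Horizontal balancing}

Since $\beta_j-\min\{\beta_j,\beta_+\}$ and the negative part of $\beta_j$ have integrals $O(d)$, and since $2\Real\frac z{z-z'}$ is one minus the Poisson kernel, we have
\begin{equation}
\label{E:force}
f_a=\sum_{a'\in\At\setminus\{a\},\ p_{a'}\ne\infty}\Gamma_{aa'}q_{a'}\Real\frac{p_a}{p_a-p_{a'}}+O(|p_a|).
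\end{equation}

\begin{lemma}[Monotone displacements]
\label{L:virial}
Let $\xi$ displace only the regular bridges of one type $j$, together with the markers if $j=2$, and suppose that $-1\le\xi_{j,1}\le\dots\le\xi_{j,n_j}\le0$. Extend $\xi$ oddly to the mirror images and by $0$ to the boundary bridges. Consider the bridges of $\At_j$ on one ray of $R_j$. Let $D(\xi)$ be the sum, and $L(\xi)$ the maximum, of the quotients
\[
[a,a']:=\frac{\xi_a-\xi_{a'}}{t_a-t_{a'}}\ge0
\]
over all pairs of these bridges. Then
\[
c\,n^{-2}D(\xi)-C\le\mathbf F\cdot\xi\le C\,L(\xi)+C .
\]
\end{lemma}

\begin{proof}
The sum in \eqref{E:force} evaluated at the mirror image of $a$ equals $-f_a+O(1)$. We may therefore sum over $\At$ and symmetrize:
\[
2\,\mathbf F\cdot\xi=\sum_{\{a,a'\}}\Gamma_{aa'}q_aq_{a'}\Real\frac{\xi_ap_a-\xi_{a'}p_{a'}}{p_a-p_{a'}}+O(1).
\]
The real part is $O(1)$ unless the two bridges lie on the same ray, and in that case it is $[a,a']+O(1)$. This proves the upper bound, and also the lower bound for $j\ne2$.

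For $j=2$ the only negative terms pair a marker $a$ with a bridge $a'$ of type $2$. Let $a_-$ and $a_+$ be the neighbors of type $2$ of $a$. Since $\xi_a$ is the affine interpolation of $\xi_{a_\pm}$, the quotient $[a,a']$ is a monotone function of the position of $a$ in its gap. Hence $[a,a']\le[a_-,a']+[a_+,a']$, with the convention $[a',a']=0$. No two gaps containing markers share an endpoint, so on each ray these quotients add up to at most $2D(\xi)$. Let $q_{\min}$ be the least $q_a$ of type $2$. By \eqref{E:small} the negative terms on a ray total at most
\[
\tfrac12\cdot\tfrac1{32}q_{\min}\cdot16q_{\min}\cdot2D(\xi)=\tfrac12q_{\min}^2D(\xi),
\]
while the pairs of type $2$ contribute at least $q_{\min}^2D(\xi)$.
\end{proof}

\begin{prop}[Horizontal balancing]
\label{P:hor}
For large $n$, at any fixed point of any $\Fcal_\ee$ all the forces $f_a$ vanish. Moreover, with $\alpha:=\kappa/8$, every disc $B$ of radius $r$ satisfies
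\begin{equation}
\label{E:mass}
\sum_{a\in\Acal,\ p_a\in B}q_a\le Cr^{\alpha/4}+C/n .
\end{equation}
\end{prop}

\begin{proof}
At a fixed point, $\mathbf F\cdot\xi\le0$ for every $\xi$ which infinitesimally respects \eqref{E:gaps}.

\emph{Step 1: no gap has length $\eta$.} Suppose that $t_{j,i+1}-t_{j,i}=\eta$ for some $i\ge1$. The longest of the gaps $t_{j,l+1}-t_{j,l}$, $0\le l\le n_j$, has length at least $1/n$. Let $\xi^+$ be $-1$ to the left of the short gap and $0$ to its right. Define $\xi^-$ in the same way using the longest gap. The displacement $\xi^+-\xi^-$ shortens only the longest gap, so it is allowed. Since $D(\xi^+)\ge1/\eta$ and $L(\xi^-)\le n$, Lemma \ref{L:virial} gives $0\ge cn^2-Cn$, which is false for large $n$.

\emph{Step 2: the markers are balanced.} Suppose that $\upsilon_i=n^{-10}$. The corresponding marker $a$ is then within $n^{-10+1/4}$ of its left neighbor in the coordinate $t$. Every other bridge on its ray with which it interacts is at least $\eta/2$ away. By \eqref{E:force} we have $f_a\le-cn^{9-1/4}+Cn^4<0$, so $\upsilon_i$ is not fixed. The other endpoint is excluded in the same way. Therefore $f_a=0$ for all markers. Together with Step 1 this gives $f_a=0$ for all regular bridges, except possibly those with $t_a=-n^{1/4}$, for which $f_a\le0$.

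\emph{Step 3: the bridges do not collapse to the center.} Let $\xi_a:=|p_a|^{-\alpha}-1\ge0$ for the regular bridges and markers of $\Acal$. By Step 2, $\sum q_af_a\xi_a\le0$. We substitute \eqref{E:force}. The error terms and the terms with $|p_{a'}|\ge1$ contribute $O(1)$, because $\xi_a|p_a|\le C(1-|p_a|)$. For the pairs of regular bridges or markers we use the inequality $x^{1-\alpha}-x\le\alpha(1-x)$ on $[0,1]$. It gives
\[
\Real\frac{\xi_ap_a-\xi_{a'}p_{a'}}{p_a-p_{a'}}=(1+\epsilon_{aa'})\min\{\xi_a,\xi_{a'}\}+O(1),\qquad|\epsilon_{aa'}|\le\alpha .
\]
Since $\xi_a=\alpha\int_{|p_a|}^1r^{-\alpha-1}dr$, we obtain $\int_0^1r^{-\alpha-1}B(r)\,dr\le C$, where
\[
B(r):=\frac12\sum_{a\ne a'}(\Gamma_{aa'}-\alpha|\Gamma_{aa'}|)\,q_aq_{a'}+\sum_{a}\ \sum_{a''\text{ central}}\Gamma_{aa''}q_aq_{a''}
\]
and $a,a'$ run over the regular bridges and markers with $|p|\le r$.

Let $M_j(r)$ be the sum of the $q_a$ over those of these bridges which have type $j$, and let $M=(M_j)$. Their orbits have $k$ elements, so $\sum q_a^2\le|M|^2/k$. The first term of $B$ is therefore at least $\frac12(\kappa-2\alpha)|M|^2$. Central bridges have odd type, so in the second term only the $a$ of even type contribute negatively. By \eqref{E:small} that term is at least $-\frac\kappa8|M|^2$. Thus $B\ge\frac\kappa4|M|^2$, and since each $M_j$ is nondecreasing we conclude that
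\begin{equation}
\label{E:tail}
|M(r)|\le Cr^{\alpha/2}.
\end{equation}
In particular $|p_a|\ge cn^{-2/\alpha}$ for all regular bridges. So none of them has $t_a=-n^{1/4}$, and all the forces vanish.

\emph{Step 4: the mass bound.} Let $I\subset(-\infty,0]$ be an interval. Apply Lemma \ref{L:virial} to the displacement which is $-1$ to the left of $I$, affine on $I$, and $0$ to its right. Since $\mathbf F=0$ we get $D(\xi)\le Cn^2$. Hence $I$ contains at most $1+Cn|I|^{1/2}$ of the $t_{j,i}$, and the same bound follows for the markers. A disc of radius $r\le1/4$ either lies in $\{|z|\le2\sqrt r\}$, where \eqref{E:tail} applies, or meets each ray in a $t$-interval of length at most $C\sqrt r$. This proves \eqref{E:mass}.
\end{proof}

\subsection*{Vertical matching}

We cut off the singularities of $\hh_j$ by defining on $\D$
\begin{equation}
\label{E:hcirc}
h_j^\circ:=\hh_j+\sum_{a\in\Acal}\Gamma_{ja}q_a\log^+\frac d{|z-p_a|}.
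\end{equation}

\begin{prop}[Vertical matching]
\label{P:ver}
The constants $\beta_+$ and $\delta$ can be chosen so that for all large $n$, all $S,n'$ and $\ee$, every fixed point of $\Fcal_\ee$ satisfies the following.
\begin{enumerate}
\item $\hh_j=h_j$ for all $j$, and $v_a=\Lambda q_a$ for all $a$.
\item $h_j^\circ\ge0.9H_j$ on $\D$ for all $j$, and $\Lambda q_a\le1.1H_{j(a)}$ for all $a$.
\end{enumerate}
\end{prop}

\begin{proof}
We will choose $\beta_+$ in Step 4. For this $\beta_+$ it suffices to show that any sequence of fixed points with $n\to\infty$ and $\delta\to0$ has a subsequence along which (i) and (ii) hold.

\emph{Step 1: the limit.} We pass to a subsequence along which $H_j$ converges, $\beta_j$ converges weakly in $L^2$, and $\sum_{\At_j}q_a\delta_{p_a}$ converges weakly to a measure $\mu_j$. We keep the name $H_j$ for the limit. The markers have total mass $O(\delta)$, so $\mu_j$ is supported on the closure of $R_j$. By \eqref{E:mass} it has no atoms.

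By \eqref{E:mass} again, the bridges within distance $r$ of a point contribute at most $Cr^{\alpha/4}\log\frac1r+Cn^{-1/2}$ to the value there of the cut off potential \eqref{E:hcirc}. Also $v_a=h^\circ_{j(a)}(p_a)+O(n^{-1/2})$, so the normalization in \ref{D:vf} keeps $h_j^\circ$ bounded. After passing to a further subsequence we therefore have, uniformly,
\begin{equation}
\label{E:conv}
h_j^\circ\to w_j\ \text{ on }\D,\qquad v_a-w_{j(a)}(p_a)\to0 .
\end{equation}
Let $\bar\beta(x)$ be the point of $[\beta_-,\beta_+]$ nearest to $x$. The fixed point equation for $\beta_j$ and \eqref{E:hhat} give
\begin{equation}
\label{E:limit}
\Delta w_j+\bar\beta(w_j)\sigma=2\pi\sum_l\Gamma_{jl}\mu_l\qquad\text{on }\widehat\C .
\end{equation}
The potentials of the $\mu_l$ are continuous, so $w_j$ is continuous and has finite Dirichlet energy. We will use the elementary inequality
\begin{equation}
\label{E:trace}
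\int(u_t^2+\lambda^2u^2)\,dt\,d\theta\ge\lambda\int u^2\,d\sigma\qquad(\lambda>0),
\end{equation}
which holds on any strip of the form $\R\times[\theta_1,\theta_2]$.

\emph{Step 2: $w_j$ increases with the angular distance from $R_j$.} Measure $\theta$ from a ray of $R_j$, and fix $\theta_0\in(0,\pi/k)$. The function
\[
V(t,\theta):=w_j(t,\theta_0+\theta)-w_j(t,\theta_0-\theta)
\]
vanishes on both sides of the strip $0\le\theta\le\pi/k$. Inside the strip the first term meets only a ray on which the right side of \eqref{E:limit} is nonpositive. The second term meets only a ray on which it is nonnegative. As $\bar\beta$ is nondecreasing and $1$-Lipschitz, $\Delta V\le V_-\sigma$, where $V_-:=\max\{-V,0\}$. Hence $\int|\nabla V_-|^2\le\int V_-^2\,d\sigma$. On the other hand $\int|\nabla V_-|^2\ge k\int V_-^2\,d\sigma$, by the Poincar\'e inequality in $\theta$ and \eqref{E:trace}. So $V_-=0$, which proves the claim.

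\emph{Step 3: $w_j=H_j$ on $R_j$, and $\mu_j$ charges every subarc of $R_j$.} Identify a ray of $R_j$ with the positive real axis, and let $\mu$ be the restriction of $\mu_j$ to $(0,1)$. On this interval $w_j(x)=\int\log|x-y|\,d\mu(y)+W(x)$ with $W$ real analytic.

Let $\xi\in C_c^\infty(0,1)$. Multiply the equations $f_a=0$ by $q_a\xi(p_a)/p_a$ and add them over the bridges of type $j$ on the ray, including the markers if $j=2$. After symmetrization all pair terms are bounded, so the markers disappear in the limit, and we obtain
\[
\frac12\iint\frac{\xi(x)-\xi(y)}{x-y}\,d\mu(x)\,d\mu(y)+\int W'\xi\,d\mu=0 .
\]
We now use a classical device (compare \cite{DKM}). Let $G(z):=\int(z-y)^{-1}d\mu(y)$, and take $\xi(x)=\psi(x)/(z-x)$, where $\psi\in C_c^\infty(0,1)$ equals $1$ near a given point $x_0$. The identity shows that
\[
G(z)^2+2\int\frac{\psi(y)W'(y)}{z-y}\,d\mu(y)
\]
extends holomorphically across the axis near $x_0$. Hence so does $(G+W')^2$, and by symmetry it is real on the axis. It follows that $G+W'$ extends continuously to $(0,1)$ from above, with values that are real or purely imaginary. Its real part is $w_j'$, and its imaginary part is $-\pi$ times the density of $\mu$. Thus $w_j$ is $C^1$ along $(0,1)$, and $\mu$ vanishes on the open set where $w_j'\ne0$.

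Suppose that this open set has a component $t_1<t<t_2$. Near it $w_j$ is harmonic, so along it $\partial_t^2w_j=-\partial_\theta^2w_j\le0$ by Step 2.
\begin{itemize}
\item If $\partial_tw_j>0$ on the component, then $\partial_t w_j$ stays away from $0$ as $t\downarrow t_1$. For finite $t_1$ this contradicts the continuity of $w_j'$, and for $t_1=-\infty$ it contradicts the boundedness of $w_j$.
\item If $\partial_tw_j<0$, the same reasoning forces $t_2=0$. By Step 2 and the symmetry $t\mapsto-t$, the function $w_j$ then has a local minimum on $\widehat\C$ at the point $1$. Near this point $\Delta w_j=-\bar\beta(w_j)\sigma$ is nonpositive and not zero, contradicting the strong maximum principle.
\end{itemize}
So $w_j$ is constant on the closure of $R_j$. By \eqref{E:conv} and the normalization in \ref{D:vf} the constant is $H_j$. By Step 2, $w_j\ge H_j$ everywhere.

If $\mu_j$ vanished on a subarc of $R_j$, then $w_j$, which is superharmonic off the support of $\mu_j$, would attain its minimum there. It would be constant on the adjacent sectors, contradicting \eqref{E:limit} along $\Sph^1$.

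\emph{Step 4: $w_j\le C_0$, with $C_0$ depending only on $N$ and $k$.} For $x=(x_j)\in\R^{N-1}$ define $U_0[x],\dots,U_{N-1}[x]$ by $U_j-U_{j-1}=2x_j$ and $\sum_iU_i=0$. Write $w=(w_j)$ and $\mathbf H=(H_j)$, and set $\mu_0=\mu_N=0$. Then \eqref{E:limit} becomes
\[
\Delta U_i[w-\mathbf H]+U_i[\bar\beta(w)]\,\sigma=2\pi(\mu_i-\mu_{i+1}).
\]
We unfold these $N$ functions onto the strip $\R\times[0,N\pi/k]$ by setting
\[
\hat u:=U_i[w-\mathbf H],\qquad \hat f:=U_i[\bar\beta(w)]\qquad\text{for }i\pi/k\le\theta\le(i+1)\pi/k .
\]
Near the ray $\theta=j\pi/k$, the function $\hat u$ is the sum of $\frac12(U_j+U_{j-1})[w-\mathbf H]$ and the odd reflection of $w_j-H_j$. The first of these has no source on that ray, and the second vanishes there. Therefore $\Delta\hat u=-\hat f\sigma$ on the whole strip, with Neumann conditions on its sides.

Since $\sum_iU_i=0$, the function $\hat u$ has mean zero in $\theta$ for each $t$. The Poincar\'e inequality in $\theta$ and \eqref{E:trace} give
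\[
\frac kN\int\hat u^2\,d\sigma\le\int|\nabla\hat u|^2=\int\hat f\hat u\,d\sigma .
\]
The quadratic form $\sum_iU_i[x]^2=\frac1N\sum_{i<l}(U_l[x]-U_i[x])^2$ has positive coefficients. Also $0\le\bar\beta(w_j)\le w_j$, because $w_j\ge H_j>\beta_-$. In the norm of $L^2(\sigma)$ we thus have
\[
\|\hat f\|\le\|\hat u\|+C(N)|\mathbf H|\le\tfrac Nk\|\hat f\|+C(N)|\mathbf H| .
\]
As $k>N$ and $H_j\le2N$, this bounds $\|\hat f\|$ in terms of $N$ and $k$ alone. After even reflection $\hat u$ is a bounded function on a cylinder, that is, on a twice punctured sphere, and it is the logarithmic potential of $-\hat f\sigma$ up to a constant. Its oscillation is therefore at most $C(N,k)\|\hat f\|$. This proves the claim, and we choose $\beta_+:=C_0+1$.

\emph{Step 5: conclusion.} We have shown that $2\beta_-\le H_j\le w_j\le\beta_+-1$. On $\Sph^1$ we have $|\hh_j-h_j^\circ|\le Ce/n$. So far enough along the sequence the projection in the equation for $\beta_j$ does nothing, and $\hh_j=h_j$.

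The markers lie among the $2\delta n$ bridges of type $2$ closest to the center on their ray. By Step 3, $\mu_2$ charges every neighborhood of $0$, so the markers converge to $0$, where $w_1=H_1$. All other bridges of type $j$ lie in the closure of $R_j$. By \eqref{E:conv}, $v_a/H_{j(a)}\to1$ uniformly. So the projection in the equation for $\lambda_a$ also does nothing, and $\lambda_a=v_a/H_{j(a)}$. The normalization then gives $\sum_{\At_j}\lambda_a=|\At_j|$, and hence $\Lambda q_a=H_{j(a)}\lambda_a=v_a$. This proves (i), and (ii) follows from \eqref{E:conv}.
\end{proof}

From now on $\beta_+$ and $\delta$ are fixed as in \ref{P:ver}.

\section{The Linearized Equation}

We write $X\lesssim Y$ if $|X|\le d^{-C}Y$. By \eqref{E:sizes}, any positive power of $\tau$ absorbs such factors when $n$ is large.

To each $a\in\Acal$ we associate the catenoid
\[
Y_a(s,\vartheta):=\tau_a(\cosh s\,e^{i\vartheta},\,s),\qquad r:=\tau_a\cosh s ,
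\]
with Jacobi operator $J_a=r^{-2}(\partial_s^2+\partial_\vartheta^2+2\sech^2s)$. For a boundary bridge we keep only the half $|\vartheta|\le\pi/2$. We set $\gamma_a:=1/2$ for boundary bridges and $\gamma_a:=3/2$ for all others. We define
\[
\|u\|_{l,\gamma}:=\sup r^{-\gamma}\|u:C^{l,1/2}(B)\| ,
\]
where the supremum is over the unit balls $B$ of the metric $ds^2+d\vartheta^2$ and $r$ is evaluated at the center of $B$. Functions on these catenoids are even in $\vartheta$, and are $\Grp$-invariant in the case of a central bridge. The next lemma is standard (compare \cite{MP}).

\begin{lemma}[The Jacobi equation on the catenoids]
\label{L:cat}
There is a linear right inverse $J_a^{-1}$ of $J_a$ with
\[
\|J_a^{-1}E\|_{2,\gamma_a}\le C\|E\|_{0,\gamma_a-2}.
\]
For a boundary bridge, $J_a^{-1}E$ satisfies the Neumann condition on $|\vartheta|=\pi/2$. On bounded sets $J_a^{-1}$ is continuous from $C^0_{\rm loc}$ to $C^2_{\rm loc}$.
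\end{lemma}

\begin{proof}
By scaling we may consider the equation $(\partial_s^2+\partial_\vartheta^2+2\sech^2s)\zeta=E$ with $E=O(\cosh^\gamma s)$. For a boundary bridge we reflect $E$ evenly across $|\vartheta|=\pi/2$, so that only even Fourier modes occur.

For the modes $0$ and $1$ we solve the ODE with zero Cauchy data at $s=0$. The kernels in the variation of parameters formula are $O(1+|s-s'|)$ and $O(e^{|s-s'|})$ respectively. This gives the bound for the mode $0$ when $\gamma>0$, and for the mode $1$ when $\gamma>1$.

For the remaining modes, $\omega(s):=\|\zeta(s,\cdot)\|_{L^2}$ satisfies $-\omega''+(4-2\sech^2s)\omega\le\|E(s,\cdot)\|_{L^2}$. Moreover
\[
(-\partial_s^2+4-2\sech^2s)\cosh^\gamma s\ge(2-\gamma)\cosh^\gamma s\qquad(0<\gamma<2).
\]
Solving Dirichlet problems on exhausting intervals and using the maximum principle, we obtain a solution with $\omega=O(\cosh^\gamma s)$. The same barrier with a larger exponent shows that it is unique. Schauder estimates give the bound, and continuity follows from uniqueness and compactness.
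\end{proof}

\begin{lemma}[The Jacobi equation on the disc]
\label{L:disc}
For each $\Grp$-invariant $F\in C^{0,1/2}(\D)$ there is a unique $\Grp$-invariant $\phi$ with $\Delta\phi=F$ on $\D$ and $\partial_t\phi=\phi$ on $\Sph^1$. It satisfies $\|\phi:C^{2,1/2}\|\le C\|F:C^{0,1/2}\|$.
\end{lemma}

\begin{proof}
The problem is self-adjoint and elliptic, and it has no $\Grp$-invariant kernel.
\end{proof}

\section{The Initial Surfaces and their Mean Curvature}

\subsection*{Adapted coordinates}

We parametrize a neighborhood of $\D$ in $\B^3$ by
\[
\Psi(z,x_3):=(z,x_3)\Big(1+\chi\big(8(1-|z|)/\eta\big)\,x_3^2\Big)^{-1/2},\qquad z\in\D,\quad|x_3|\le\sqrt\tau .
\]
This embedding maps $\{|z|=1\}$ into $\partial\B^3$, and there it maps the vector field $\partial_t+x_3\partial_{x_3}$ to a radial field. So the image of a graph $x_3=U(z)$ meets $\partial\B^3$ orthogonally whenever $\partial_tU=U$ on $\Sph^1$. We describe all surfaces through $\Psi$.

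Near each $a\in\Acal$ we use coordinates $(y,y_3)\in\C\times\R$, with $|y|\le4d$.
\begin{itemize}
\item If $a$ is not a boundary bridge, $y$ is $z-p_a$, rotated so that the ray of $a$ is real, and $y_3=x_3$. Here $\Psi$ is the identity, so the coordinates are Euclidean.
\item If $a$ is a boundary bridge, $z=p_ae^{-y}$ and $x_3=|z|y_3$, with $\Real y\ge0$. The metric is then Euclidean at the origin, has uniformly bounded derivatives, and is invariant under $y_3\mapsto-y_3$. The direction of $\Real y$ is orthogonal to $\partial\B^3=\{\Real y=0\}$.
\end{itemize}
On the ends of $Y_a$ we have $y=re^{i\vartheta}$, so functions on an end can be viewed as functions of $z$. We write $\chi_\varrho:=\chi(r/\varrho)$, and set
\[
\rho:=\tau^{1/4},\qquad\epsilon:=\tau^{21/20}.
\]

\subsection*{The construction of the surfaces}

The abstract surface $M$ is the union of $N$ \emph{sheets}, numbered $0,\dots,N-1$. The sheet $i$ is $\D$ with the sets $\{|y|<\tau_a\}$ removed for all bridges $a$ of type $i$ or $i+1$; we say that these bridges are \emph{attached} to it. Near a bridge $a$ of type $j$, the sheets $j$ and $j-1$ are identified with the halves $s\ge0$ and $s\le0$ of $Y_a$. The upper and lower signs below refer to these two halves.

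We orient $M$ so that the normal on the sheet $i$ is close to $(-1)^i\partial_{x_3}$ away from the bridges. On $Y_a$, with unit normal $\nu$, we fix a rotationally symmetric vector field $\bar\nu$, independent of $\tau_a$, which satisfies $\bar\nu\cdot\nu=1$ and is vertical for $|s|\ge1$.

\begin{definition}[The corrections]
\label{D:corr}
Let $\Ecal$ be the set of $\Grp$-invariant families $(E_a,F_i)$, with $E_a$ defined on $Y_a$ and $F_i$ on $\D$, such that
\[
\|E_a\|_{0,\gamma_a-2}\le\epsilon,\qquad\|F_i:C^{0,1/2}(\D)\|\le\epsilon d^{-2}.
\]
Given such a family, let $\zeta_a:=J_a^{-1}E_a$. Let $\phi_i$ be the solution given by \ref{L:disc} of
\[
\Delta\phi_i=\Big(1-\sum_a\chi_d\Big)F_i-\sum_a[J_a,\chi_d]\zeta_a ,
\]
where the sums are over the bridges attached to the sheet $i$. Finally let $U_i:=\tau u_i+(-1)^i\phi_i$.
\end{definition}

Note that $\|\phi_i:C^{2,1/2}\|\lesssim\epsilon$. Note also that $\phi_i$ is harmonic where $r\le d$ for a bridge attached to the sheet $i$.

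Near a bridge $a$ of type $j$ we write the graphs of $U_j$ and $U_{j-1}$ as
\[
y_3=\pm\tau_a\log(2r/\tau_a)+\psi^\pm(y).
\]
For a boundary bridge let $\ell^\pm$ be the constant $\psi^\pm(0)$. For the other bridges let $\ell^\pm$ be the first order Taylor polynomial of $\psi^\pm$ at $0$. On $r\le4d$ we have
\begin{equation}
\label{E:jets}
|\ell^\pm(0)|+|\nabla\ell^\pm|\lesssim\tau,\qquad\|\psi^\pm-\ell^\pm\|_{2,\gamma_a+1/4}\lesssim\tau .
\end{equation}
To see this, subtract from $\varphi_j$ its singular terms $q_a\log|z-p_a|$, $a\in\Acal$. What remains is a harmonic function with Robin data that are smooth, with bounds $d^{-C}$, apart from logarithmic singularities at the boundary bridges. It is therefore bounded in $C^{0,3/4}(\D)$ by $d^{-C}$. The estimate \eqref{E:jets} follows from this by scaled Schauder estimates at a boundary bridge, and by interior estimates at the other bridges.

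We define
\[
\ell:=\tfrac12(\ell^++\ell^-),\qquad\mm_a:=\tfrac12(\ell^+-\ell^-),\qquad\varpi:=\tau_a\big(\log(2r/\tau_a)-|s|\big)=O(\tau_a^3/r^2),
\]
and we call $\mm_a$ the \emph{mismatch} at $a$.

\begin{definition}[The surfaces]
\label{D:M}
Given parameters in $\Xcal$ and corrections in $\Ecal$, we define $X:M\to\B^3$ on the region $r\le4d$ of a bridge $a$ by
\[
X:=Y_a+\chi_d\,\zeta_a\bar\nu+\chi_\rho\big(-\tau_as\nabla\ell,\ \ell\big)+\big(0,\ (1-\chi_\rho)\psi^\pm\pm(1-\chi_d)\varpi\big)
\]
in the coordinates $(y,y_3)$. On the rest of the sheet $i$ we take $X$ to be the graph of $U_i$.
\end{definition}

The two definitions agree for $2d\le r\le4d$. For vanishing corrections $X$ is the initial surface. In all cases $X$ meets $\partial\B^3$ orthogonally along $\partial M$: we have $\partial_tU_i=U_i$ on $\Sph^1$, and at a boundary bridge $\ell$ is constant while $\zeta_a$ and $\psi^\pm$ satisfy the Neumann condition.

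\subsection*{The decomposition of the mean curvature}

Let $\Mcal$ be the function on $M$ which equals $\mp(-1)^i\Delta_y(\chi_\rho\mm_a)$ on the half of $Y_a$ lying in the sheet $i$, and vanishes elsewhere. It is supported in the regions $\rho\le r\le2\rho$. We define the remainder $\Rcal$ on the sheet $i$ by
\begin{equation}
\label{E:R}
H=\Mcal+\sum_a\chi_dE_a+\Big(1-\sum_a\chi_d\Big)F_i+\Rcal .
\end{equation}
By \ref{D:corr}, the second and third terms on the right add up to $\sum_aJ_a(\chi_d\zeta_a)+\Delta\phi_i$.

\begin{prop}[The mean curvature]
\label{P:H}
For large $n$ the map $X$ is an immersion. On the region $r\le4d$ of each bridge we have $\|\Rcal\|_{0,\gamma_a-2}\le Cd\epsilon$. On the complement of the regions $r<2d$ we have $\|\Rcal:C^{0,1/2}\|\le Cd\epsilon$.
\end{prop}

\begin{proof}
The pointwise estimates below are meant to hold also for the scale invariant H\"older seminorms. Since $d^{-C}\tau^{17/16}\le d\epsilon$ for large $n$, errors $\lesssim\tau^{17/16}r^{\gamma_a-2}$ are acceptable.

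\emph{The region $r\le\rho$ of a bridge which is not a boundary bridge.} Here $X-\zeta_a\bar\nu$ is the image of $Y_a$ under the affine map $(y,y_3)\mapsto(y-y_3\nabla\ell,\ y_3+\ell(y))$. Its linear part is the identity plus a skew matrix of size $|\nabla\ell|\lesssim\tau$, so the map is an isometry up to $O(|\nabla\ell|^2)$. The image thus has mean curvature $\lesssim\tau^2\tau_a/r^2\lesssim\tau$, and its linearized operator differs from $J_a$ by a relative error $\lesssim\tau$. We have $|\zeta_a|\le C\epsilon r^{3/2}\ll r$, so the terms quadratic in $\zeta_a$ are $O(\zeta_a^2/r^3)=O(\epsilon^2)$. Altogether $\Rcal\lesssim\tau\le\tau\rho^{1/2}r^{-1/2}$.

\emph{The region $r\le\rho$ of a boundary bridge.} Here $X-\zeta_a\bar\nu$ is a vertical translate of $Y_a$, and $y_3\lesssim\tau$ on it. The metric is Euclidean up to $O(r+|y_3|)$. The terms of $H$ involving Christoffel symbols vanish when $y_3=0$ and the tangent plane is horizontal. On $Y_a$ the second fundamental form is $O(\tau_a/r^2)$, and the horizontal part of the normal has length $\tau_a/r$. So the translate has mean curvature $\lesssim\tau/r\le\tau\rho^{1/2}r^{-3/2}$. Its linearized operator differs from $J_a$ by a relative error at most $Cd$, which contributes $Cd\epsilon r^{-3/2}$ to $\Rcal$. Finally $|\zeta_a|\le C\epsilon r^{1/2}\ll r$, and the quadratic terms are $O(\epsilon^2r^{-2})\lesssim\tau^{3/2}r^{-3/2}$.

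\emph{The rest of the sheet $i$.} Here $X$ is a graph, apart from the horizontal shift $\chi_\rho\tau_as\nabla\ell\lesssim\tau^2$, whose effect on $H$ is $\lesssim\tau^2\rho^{-2}$. The derivatives of order $l$ of the height are $\lesssim\tau\rho^{-l}$. Hence $(-1)^iH$ is the Laplacian in $z$ of the height $x_3$, up to an error $\lesssim\tau^2\rho^{-3}=\tau^{5/4}$. We have $(-1)^i\Delta U_i=\Delta\phi_i$, which settles the estimate outside the regions $r<2d$.

For $\rho\le r\le4d$, the coordinate $y_3$ of $X$ exceeds that of the graph of $U_i$ by
\[
(-1)^i\coth|s|\,\chi_d\zeta_a\ \mp\ \chi_\rho\mm_a\ -\ \chi_\rho(\psi^\pm-\ell^\pm)\ \mp\ \chi_d\varpi .
\]
The Laplacians in $y$ of these four terms, multiplied by $(-1)^i$, are as follows.
\begin{itemize}
\item The first is $J_a(\chi_d\zeta_a)$, up to a relative error $O(\tau_a^2/\rho^2)$.
\item The second is $\Mcal$.
\item The third is $\lesssim\tau\rho^{1/4}r^{\gamma_a-2}=\tau^{17/16}r^{\gamma_a-2}$, by \eqref{E:jets}.
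\item The fourth is $\lesssim\tau^3\rho^{-4}=\tau^2$.
\end{itemize}
For a boundary bridge we must also replace $\Delta_yu$ by $\Delta_z(|z|u)$. The two differ by $O(r|\nabla^2u|+|\nabla u|+|u|)$. For the first term this contributes $Cd\epsilon r^{-3/2}$. For the second it contributes an error $\lesssim\tau/\rho\lesssim\tau\rho^{1/2}r^{-3/2}$, and for the last two terms the bounds above are unchanged. This completes the proof.
\end{proof}

\section{The Main Results}

\begin{theorem}
\label{T:main}
Let $N,k,\Pcal,\Hcal$ be as in \ref{A:N}. There is $c>0$ such that for every large $\mathsf n$ there are at least $e^{c\mathsf n}$ pairwise noncongruent, compact, connected, embedded, smooth FBMS in $\B^3$ with the following properties.
\begin{enumerate}
\item They are $\Grp$-invariant and diffeomorphic to the surface $M$ above. In particular their Euler characteristic is $N-2k\mathsf n-2|\Pcal|-k|\Hcal|$.
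\item As $\mathsf n\to\infty$ they converge as varifolds to $\D$ with multiplicity $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\mathsf n$ as in \eqref{E:nu}, and let $S\subset\{1,\dots,\lfloor\delta n\rfloor\}$ be arbitrary.

\emph{Existence.} Dividing $E_a$ by $\epsilon\tau_a^{\gamma_a-2}$ and $F_i$ by $\epsilon$, we identify $\Ecal$ with a set which does not depend on the parameters. This set is convex, and it is compact for locally uniform convergence.

Given an element of $\Xcal\times\Ecal$ and a bridge $a$ of type $j$, let $\ee_a$ and $\ee'_a$ be the value and the derivative in $|z|$ at $p_a$ of the function $(-1)^j(\phi_j+\phi_{j-1})/2\tau$. These numbers are $\lesssim\tau^{1/20}$, so they are at most $1/n$ in absolute value. We map our element to the one with parameters given by $\Fcal_\ee$ and with corrections
\[
E_a':=-\chi_{2d}\Rcal,\qquad F_i':=-\Big(1-\sum_a\chi_{d/2}\Big)\Rcal .
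\]
By \ref{P:H} the norms of $E_a'$ and $F_i'$ are at most $Cd\epsilon$ and $C\epsilon d^{-1}$ respectively, so the new corrections belong to $\Ecal$. The map is continuous and has precompact image. By the Schauder-Tychonoff theorem it has a fixed point.

At the fixed point, \eqref{E:R} reads $H=\Mcal$. By \ref{P:ver}(i) we have $\hh_j=h_j$, and so
\[
\mm_a(0)=\tau(v_a-\Lambda q_a)=0 .
\]
For a regular bridge or a marker, $\nabla\mm_a$ points along the ray by symmetry, and its component in that direction is $\tau f_a/|p_a|$. This vanishes by \ref{P:hor}. For a central bridge $\nabla\mm_a=0$ by symmetry, and for a boundary bridge $\mm_a$ is constant. Therefore $H=0$. So $X$ is a free boundary minimal immersion, and it is smooth by elliptic regularity. We call its image $M_S$. Properties (i) and (ii) are clear from \ref{D:M}.

\emph{Embeddedness.} Each region $r\le\rho$ is a small perturbation of a catenoid and is embedded. The sheets are graphs outside these regions. Since the mismatches vanish, each sheet $i$ lies within vertical distance $C\tau/n$ of the graph of $\tau u_i$, over points at distance at least $\tau_a/2$ from the bridges $a$ attached to it.

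We now use \eqref{E:hcirc} and \ref{P:ver}(ii). At distance at least $\rho/2$ from the bridges of type $j$ we have
\[
h_j\ge0.9H_j-\tfrac14\Lambda\max_{\At_j}q_a\ge0.6H_j .
\]
For $l\ge i+2$, the logarithmic terms of $u_l-u_i=2\sum_{j=i+1}^lh_j$ cancel or are positive, except for those of the bridges of types $i+1$ and $l$. So over the points considered
\[
u_l-u_i\ge1.8(H_{i+1}+H_l)-1.1H_{i+1}-1.1H_l\ge c .
\]
Thus different sheets are at vertical distance at least $c\tau$ from each other, except inside the regions $r\le\rho$ which join them. Hence $M_S$ is embedded.

\emph{Counting.} On the region $r\le\rho$ of a bridge we have $|A|=(\sqrt2+o(1))\tau_a/r^2+o(1)$, and elsewhere $|A|=o(1)$. So the sheets correspond to the $N$ components of $\{|A|<1\}$ of area close to $\pi$. The bridges correspond to the components of $\{|A|\ge1\}$ on which $|A|$ exceeds $10$ somewhere. The component of the bridge $a$ lies within $e^{-cn}$ of $p_a$.

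A congruence from $M_S$ to $M_{S'}$ therefore maps sheets to sheets and bridges to bridges, and it either preserves or reverses the order of the sheets. Suppose that it preserves the order, and hence the types. It fixes the origin, and it preserves the distances between the points $p_a$ up to $Ce^{-cn}$. Interacting bridges are at least $\sqrt d$ apart, and noncentral bridges are at least $\sqrt d$ from the origin. So the congruence preserves the property of lying on a common ray, and the order of the bridges of types $1$ and $2$ along a ray of $R_2$. Hence $S=S'$.

It follows that a congruence class contains at most two of the surfaces $M_S$. We have obtained at least $2^{\lfloor\delta n\rfloor-1}$ classes, and $n\ge c\mathsf n$.
\end{proof}

\begin{theorem}
\label{T:count}
The following hold.
\begin{enumerate}
\item For $b\ge1$ and $k\ge(b+2)^2$ there is $c>0$ such that $\nn(g,b)\ge e^{cg}$ for all large $g\equiv-b\pmod k$.
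\item There is $c>0$ such that $\nn(g,4)\ge e^{cg}$ for all large $g\equiv2,3,4\pmod5$, and $\nn(g,10)\ge e^{cg}$ for all large $g\equiv0,1,4\pmod5$.
\end{enumerate}
\end{theorem}

\begin{proof}
The boundary of $M$ runs along the boundary circles of the sheets. At a boundary bridge it passes to the other sheet and reverses its direction. We apply \ref{T:main} with three choices of $\Hcal$, and compute the genus from \ref{T:main}(i).

If $\Hcal=\emptyset$, there are $N$ boundary components, and $g=k\mathsf n+|\Pcal|-N+1$.

If $\Hcal=\{1,2\}$, measure angles in units of $\pi/k$. The boundary runs from $-1$ to $1$ on the sheet $0$, back to $0$ on the sheet $1$, forward to $2$ on the sheet $2$, and back to $1$ on the sheet $1$. It then returns to the sheet $0$ and repeats this pattern, advanced by $2$. So the first three sheets contribute one component, there are $N-2$ components in all, and $g=k(\mathsf n+1)+|\Pcal|-N+2$.

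If $N=4$ and $\Hcal=\{1,3\}$, there are $2k$ boundary components, and $g=k\mathsf n+|\Pcal|-1$.

For (i) we use the second choice, with $N=b+2$ and $\Pcal=\emptyset$. Assumption \ref{A:N} holds because $1-\cos\frac\pi N\ge2/N^2$. For (ii) we take $N=4$ and $k=5$, for which \ref{A:N} holds because $1-1/\sqrt2>1/5$. We use the first and the third choice, with $|\Pcal|=0,1,2$.
\end{proof}

\end{document}
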